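\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{convention}[equation]{Convention}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\del}{\partial}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maxspec}{Max}
\DeclareMathOperator{\Spf}{Spf}

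\begin{document}

\title{Logarithmic extension of overconvergent isocrystals:\\
a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a strict normal crossings divisor on a smooth variety $X$ in
characteristic $p>0$. Kedlaya proved that restriction identifies the
convergent log-isocrystals on $(X,Z)$ having nilpotent residues with the
isocrystals on $X \setminus Z$ which are overconvergent and have unipotent
monodromy along $Z$. We give a short proof of this theorem. It rests on a
criterion which detects unipotence, on a family of annuli or discs, by the
geometric decay of one explicit sequence.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of Kedlaya's
logarithmic extension theorem \cite[Theorem~6.4.5]{ked1}, the first step
towards semistable reduction for overconvergent $F$-isocrystals. We prove
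the theorem in its original generality: the base field may be imperfect,
and there is no Frobenius structure. We begin with the complex analytic
model, then review the existing proofs and explain what is changed here.

\subsection{A model: Laurent expansions}

Consider a connection with unipotent monodromy on a punctured complex disc,
and let $\theta$ denote the action of $t \frac{d}{dt}$. The sections killed
by a power of $\theta$ form a finite dimensional space $F$, and every
section is uniquely a Laurent series with coefficients in $F$. Deligne's
canonical extension \cite[II.5]{deligne} consists of the series with no
negative powers of $t$. Thus the extension is obtained by decomposing
sections into generalized eigenvectors of $\theta$. In higher dimension the
crossings of the divisor cause no trouble, as the local monodromy around a
component is constant along it for topological reasons.

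In the $p$-adic setting, the punctured disc becomes an annulus, and the
crossings are the main difficulty. The monodromy hypothesis concerns a
family of annuli over the tube of the smooth locus of the divisor. To fill
in the holes, one has to propagate unipotence a positive distance into the
tube of the crossings.

\subsection{The extension theorem and its proofs}

Let $X$ be a smooth variety over a field of characteristic $p$, let $Z$ be a
strict normal crossings divisor, and let $\calE$ be an isocrystal on
$X \setminus Z$ overconvergent along $Z$. The theorem in question
(Theorem~\ref{T:main}) says that unipotence of the monodromy of $\calE$ along
$Z$ is equivalent to the existence of an extension to a convergent
log-isocrystal with nilpotent residues, and that morphisms extend uniquely.

The proof in \cite{ked1} has three analytic steps. \emph{Generization}
descends unipotence from the completed function field of an affinoid base
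\cite[\S 3.4]{ked1}. \emph{Overconvergent generization} spreads it to a
strict neighborhood \cite[\S 3.5]{ked1}. A \emph{transfer theorem} deduces
unipotence on a disc from convergence and nilpotent residues
\cite[\S 3.6]{ked1}. In each step one constructs a horizontal section as a
limit, enlarges it to a constant subobject, passes to the quotient, and
inducts on the rank. To support these inductions, one first shows that
logarithmic connections with nilpotent residues form an abelian category,
classifies unipotent objects by computing Ext groups, and extends subobjects
across divisors \cite[\S\S 3.2--3.3]{ked1}.

Shiho \cite{shiho-log} generalized the theorem to other exponents using the
same three steps. He also found gaps in the original proofs of the last two,
where the base need not have integral reduction; repairs appear in
\cite{shiho-log} and \cite[Appendix~A]{ked4}. The variants of Di Proietto
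\cite{diproietto}, Kasaura \cite{kasaura}, and Liu \cite{liu} adapt this
method. Wang \cite{wang} strengthens generization by reducing to Shiho's
version, and Du \cite{du} applies both of Shiho's generization results. We
know of no earlier proof on a different plan.

\subsection{An approach by interpolation}

Let $\beta_l(x) = \binom{x + \lfloor l/2 \rfloor}{l}$; its roots are $l$
consecutive integers around $0$. Our main tool (Theorem~\ref{T:criterion})
is that a connection on a family of annuli is unipotent provided that, for
some $r$ and each $\bv$ in a set of generators,
\[
|\beta_l(\theta)^r \bv| = O(\gamma^l) \quad \text{for some } \gamma < 1.
\]
The reason is that this estimate makes Hermite interpolation at the integers
converge, and so produces the entire Laurent expansion of $\bv$ at once,
nilpotent part included. An estimate of this kind is easy to move around.
Generization becomes the maximum principle, overconvergent generization
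becomes a three circles inequality, and the transfer theorem becomes the
Schwarz lemma.

None of these three steps now involves subobjects, quotients, or induction on
the rank, so the supporting theory listed above is not needed. Nor do we
embed the base into a complete field, which was the source of the gaps. We
also obtain the three circles inequality by truncating a series, in place of
the Gr\"obner basis argument of \cite[Lemma~3.5.1]{ked1}.

Several ingredients are borrowed. Polynomials in $\theta$ with many integer
roots are used to construct horizontal sections in \cite[\S 5.3]{ked-finite}
and \cite[Lemmas~3.4.1 and~3.6.2]{ked1}; our sequence is closely related to
the successive differences of the operators $D_l$ used there. For constant
modules, a Laurent expansion is recovered from those operators in the proof
of \cite[Proposition~3.4.3]{ked1}. Playing decay on a tube against growth on
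a strict neighborhood, filling in one component at a time, and the
comparison with log-isocrystals are all ideas from \cite{ked1}. Projection
onto eigenspaces, by averaging over roots of unity, is the basis of Dwork's
approach to $p$-adic exponents \cite[Chapter~13]{ked-book}, and $p$-adic
Newton series are classical \cite{amice}. Our contribution is the criterion,
and the observation that it replaces the structure theory.

\subsection{Structure of the paper}

In Section~\ref{sec:setup}, we fix notation and describe isocrystals and
log-isocrystals in coordinates. In Section~\ref{sec:local}, we prove the
criterion and deduce the generization and transfer theorems. In
Section~\ref{sec:mono}, we recall the definition of unipotent monodromy and
show that it is necessary for an extension to exist. In
Section~\ref{sec:ext}, we construct the extension and finish the proof.
Section~\ref{sec:finale} contains two closing remarks. No result of
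\cite{ked1} or of its successors is used in the proofs.

\section{Geometric setup}
\label{sec:setup}

In this section, we collect the foundational material we need. References
are \cite{bgr} for rigid geometry, \cite{ber, lestum} for overconvergent
isocrystals, and \cite{shiho2} for convergent log-isocrystals.

\subsection{Notations and norms}

\begin{convention}
Let $K$ be a complete nonarchimedean field of characteristic $0$, with ring
of integers $\gotho_K$ and residue field $k$ of characteristic $p>0$.
Whenever log-isocrystals are involved, $K$ is discretely valued, as in
\cite[\S 6]{ked1}; Section~\ref{sec:local} does not need this. We normalize
$|p| = p^{-1}$ and write $|j|_\infty$ for the usual absolute value of an
integer, so that
\[
|1/j| \leq |j|_\infty \quad (j \neq 0), \qquad |1/l!| \leq p^l.
\]
All nonzero radii lie in the divisible closure of $|K^*|$. All intervals $I$
lie in $[0,1)$ and have positive length. We write $A^n_K(I)$ for the part of
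affine $n$-space where every coordinate has absolute value in $I$. The
notation $I' \Subset I$ means that $I'$ is a closed interval contained in the
interior of $I$ in $\RR$; in particular $0 \notin I'$.
\end{convention}

\begin{convention}
A \emph{log-$\nabla$-module} on a smooth rigid space is a vector bundle with
an integrable connection having logarithmic poles along given functions,
whose zero loci are smooth and transverse. If there are no poles, we call it
a \emph{$\nabla$-module}.

We use the following facts from \cite{bgr}. Vector bundles on an affinoid
correspond to finite projective modules. A finite module over an affinoid
algebra is canonically a Banach module, and all its submodules are closed.
The supremum norm defines the topology of a reduced affinoid algebra. To norm
a finite projective module, we realize it as a summand of a free module and
take the largest supremum norm of a coordinate. We keep the same realization
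upon restricting to a subdomain.
\end{convention}

\begin{remark}[Maximum principle] \label{R:max}
Let $Q = \Spf B$ be a smooth affine formal $\gotho_K$-scheme. As
$B \otimes k$ is reduced, the residue norm on $B_K$ with unit ball $B$ is
power-multiplicative, so it is the supremum norm. If $Q^\circ$ is a dense
affine open in $Q$, then $\calO(Q_k) \to \calO(Q^\circ_k)$ is injective.
Hence restriction from $Q_K$ to $Q^\circ_K$ is an isometry.
\end{remark}

\subsection{Charts and isocrystals}

\begin{hypo} \label{H:pair}
Let $X$ be a smooth $k$-variety, let $Z$ be a strict normal crossings divisor
on $X$, and put $U = X \setminus Z$. Thus Zariski locally, $Z$ is the
pullback of a union of coordinate hyperplanes under an \'etale map to
$\AAA^n_k$.
\end{hypo}

\begin{defn} \label{D:chart}
A \emph{chart} is an affine formal $\gotho_K$-scheme $P = \Spf R$, with $P_k$
open in $X$, together with an \'etale map
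$(t_1,\dots,t_n): P \to \widehat{\AAA}^n_{\gotho_K}$ such that
$t_1 \cdots t_m$ cuts out $Z \cap P_k$. Since \'etale maps lift, $X$ is
covered by charts.

For $i \leq m$, let $Q_i = \Spf B_i$ be the zero locus of $t_i$. It is
\'etale over the affine space with coordinates $t_j$ for $j \neq i$. Hence
the identity of $B_i$ lifts uniquely to a map from $B_i$ to the $t_i$-adic
completion of $R$ preserving these coordinates. This identifies the
completion with $B_i[[t_i]]$, and gives an isomorphism
\begin{equation} \label{eq:tube}
\{x \in P_K: |t_i(x)| < 1\} \cong Q_{i,K} \times A^1_K[0,1)
\end{equation}
compatible with all of $t_1,\dots,t_n$. For $0 \leq i \leq m$ and
$0 < \lambda \leq 1$, put
\[
W_i(\lambda) = \{x \in P_K: |(t_{i+1} \cdots t_m)(x)| \geq \lambda\}.
\]
Then $W_m(\lambda) = P_K$, and the $W_0(\lambda)$ for $\lambda<1$ are cofinal
among strict neighborhoods of the tube $W_0(1)$ of $U \cap P_k$.
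\end{defn}

\begin{remark} \label{R:lift}
Let $P'$ be a smooth affine formal scheme over the integers of a complete
extension of $K$. By \'etaleness, a map from its special fibre to $P_k$ lifts
to a map $h: P' \to P$, and we may prescribe the lifts $h^* t_i$ arbitrarily.
In particular, two charts are isomorphic near any common point of $X$, by a
lift of the identity which matches the divisors $t_1 \cdots t_m = 0$.
\end{remark}

\begin{remark} \label{R:isoc}
We need only the following basic properties of isocrystals on $U$
overconvergent along $Z$; see \cite[\S\S 2.2--2.3]{ber} or
\cite[Chapters~4 and~7]{lestum}. They and their morphisms glue for the
Zariski topology on $X$, and their realizations are compatible with pullback
and with extension of $K$. The realization on a chart is a $\nabla$-module on
$W_0(\lambda)$ for some $\lambda<1$, and morphisms over $P_k$ are the same as
horizontal maps defined for $\lambda$ close enough to $1$. Finally, for any
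section $\bv$ over $W_0(1)$ and any $\eta<1$,
\begin{equation} \label{eq:conv}
\left| \frac{\del^\nu \bv}{\nu!} \right| \eta^{|\nu|} \to 0
\qquad (|\nu| \to \infty),
\end{equation}
where $\nu$ is a multi-index and $\del_i$ is the action of $\del/\del t_i$.
\end{remark}

\subsection{Log-isocrystals in coordinates}

\begin{defn} \label{D:logisoc}
We use Shiho's description of convergent log-isocrystals on $(X,Z)$
\cite[Proposition~2.2.7]{shiho2}, which serves as the definition in
\cite{ked1}. They and their morphisms glue for the Zariski topology. On a
chart, an object is a coherent module $\calM$ on $P_K$ with an isomorphism
$\epsilon: \pi_2^* \calM \to \pi_1^* \calM$ over the logarithmic tube $T$ of
the diagonal, which is the identity on the diagonal and satisfies the cocycle
condition. Here $T$ is the tube of $P_k$ in the formal scheme obtained from
$P \times P$ by adjoining units $u_i$ with $\pi_2^* t_i = u_i \pi_1^* t_i$
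for $i \leq m$, and $P_k$ is embedded diagonally with $u_i = 1$.
\end{defn}

On a log-$\nabla$-module over $P_K$ with poles along $t_1,\dots,t_m$, define
the operators
\[
D_\nu = \prod_{i \leq m} \binom{t_i \del_i}{\nu_i}
\prod_{i>m} \frac{\del_i^{\nu_i}}{\nu_i!}
= t_1^{\nu_1} \cdots t_m^{\nu_m} \frac{\del^\nu}{\nu!}.
\]
The next lemma and its proof follow \cite[\S\S 6.2--6.4]{ked1}.

\begin{lemma} \label{L:dictionary}
On a chart, locally free convergent log-isocrystals are equivalent to
log-$\nabla$-modules $\calM$ on $P_K$ such that
$|D_\nu \bv| \eta^{|\nu|} \to 0$ for all global sections $\bv$ and all
$\eta<1$. This condition holds whenever the restriction of $\calM$ to
$W_0(1)$ satisfies \eqref{eq:conv}.
\end{lemma}
\begin{proof}
Put $z_i = u_i - 1$ for $i \leq m$ and $z_i = \pi_2^* t_i - \pi_1^* t_i$ for
$i>m$. The formal scheme in Definition~\ref{D:logisoc} is \'etale over
$P \times \widehat{\AAA}^n_{\gotho_K}$ via $(\pi_1, z)$, so
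$T \cong P_K \times A^n_K[0,1)$. Likewise, the tube on which the cocycle
condition is imposed is $P_K \times A^{2n}_K[0,1)$.

As $K$ has characteristic $0$, giving $\epsilon$ on the formal completion of
$T$ along $z=0$ amounts to giving an integrable logarithmic connection. The
two are related by Taylor's formula (compare \cite[(6.7.1)]{kato})
\begin{equation} \label{eq:taylor}
\epsilon(\pi_2^* \bv) = \sum_\nu z^\nu D_\nu \bv.
\end{equation}
The stated condition says exactly that these series converge on $T$. When
they do, they define a map $\epsilon$ of the required kind: linearity and the
cocycle condition can be checked on power series, and the inverse is obtained
by exchanging the factors. Compatibility of a morphism with $\epsilon$ can
also be checked on power series.

For the last assertion, the norm of $D_\nu \bv$ may be computed on $W_0(1)$
by Remark~\ref{R:max}, and there it equals the norm of $\del^\nu \bv/\nu!$.
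\end{proof}

\begin{defn}
As in \cite[Definition~6.4.4]{ked1}, a convergent log-isocrystal has
\emph{nilpotent residues} if on charts it is given by log-$\nabla$-modules
(so is locally free) with nilpotent residues. By Remark~\ref{R:lift}, this
can be tested on any one covering by charts. Its \emph{restriction} to $U$ is
the overconvergent isocrystal obtained by restricting these modules to the
$W_0(\lambda)$.
\end{defn}

\section{Differential modules on families of annuli}
\label{sec:local}

This section contains the analysis. Throughout, $Y = \Maxspec S$ is a smooth
affinoid, and $t$ is the coordinate on $A^1_K(I)$. A log-$\nabla$-module on
$Y \times A^1_K(I)$ may have poles along $t$ and along some fixed functions
on $Y$. We write $\theta$ for the $S$-linear operator given by the action of
$t \frac{\del}{\del t}$. For $I$ closed, put
$S_I = \calO(Y \times A^1_K(I))$. If $F$ is a finite $S$-module, then
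$F \otimes_S S_I$ is the Banach space of convergent Laurent series
$\sum t^j \bw_j$ with $\bw_j \in F$ (power series if $0 \in I$), normed by
$\max_j |t^j| |\bw_j|$.

\subsection{Unipotent and standard connections}

\begin{defn}
A log-$\nabla$-module on $Y \times A^1_K(I)$ is \emph{constant} if it is the
pullback of one on $Y$, and \emph{unipotent} if it is a successive extension
of constant ones. Given a log-$\nabla$-module $F$ on $Y$ with a nilpotent
horizontal endomorphism $N$, let $\calU_I(F,N)$ be the pullback of $F$ with
$N\, dt/t$ added to its connection. We call modules of this form
\emph{standard}.
\end{defn}

\begin{remark} \label{R:standard}
On $\calU_I(F,N)$, the operator $\theta$ acts on $t^j F$ as $j+N$. Hence
$t^j F$ is the full generalized eigenspace of $\theta$ for the eigenvalue
$j$. This has two consequences.
\begin{enumerate}
\item[(a)]
The pair $(F,N)$ is canonical. So the property of being standard may be
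checked on a finite affinoid cover of $Y$, and on an increasing sequence of
closed intervals with union $I$.
\item[(b)]
For $I$ closed, a log-$\nabla$-module is standard as soon as its module of
sections equals $F \otimes_S S_I$, for a finite projective $S$-submodule $F$
on which $\theta$ acts nilpotently. Indeed, the connection along $Y$ commutes
with $\theta$, so it preserves $F$.
\end{enumerate}
\end{remark}

The following is the usual termwise integration; compare
\cite[Proposition~6.7]{crew}.

\begin{lemma} \label{L:integrate}
Let $\calE$ be a log-$\nabla$-module on $Y \times A^1_K(I)$.
\begin{enumerate}
\item[(a)]
If $\calE$ is standard and there are no poles on $Y$, then $\calE$ is
unipotent.
\item[(b)]
If $\calE$ is unipotent, then it is standard on $Y \times A^1_K(I')$ for each
$I' \Subset I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), filter $F$ by the kernels of the powers of $N$. The subquotients are
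coherent modules with connection on a smooth space in characteristic $0$, so
they are locally free.

For (b), we induct on the length of a filtration. After shrinking $I$
slightly, we may assume that $I$ is closed and that there is an exact
sequence
\[
0 \to \calU_I(F,N) \to \calE \to \calU_I(G,0) \to 0.
\]
As $G$ is projective, it lifts by an $S$-linear map
$\sigma: G \to \Gamma(\calE)$. Write $\theta \sigma = \sum_j t^j h_j$ with
$h_j \in \Hom_S(G,F)$. The norm of $(j+N)^{-1}$ grows at most polynomially in
$|j|_\infty$, so
\[
\sigma' = \sigma - \sum_{j \neq 0} t^j (j+N)^{-1} h_j
\]
converges over $I'$. Since $\theta \sigma' = h_0$,
Remark~\ref{R:standard}(b) applies to $F \oplus \sigma'(G)$.
\end{proof}

\subsection{A criterion for unipotence}

\begin{defn}
For $l \geq 1$, put
\[
J_l = \{j \in \ZZ: -l/2 \leq j < l/2\}, \qquad
\beta_l(x) = \frac{1}{l!} \prod_{j \in J_l} (x-j)
= \binom{x + \lfloor l/2 \rfloor}{l}.
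\]
Let $\theta$ be a bounded operator on a $K$-Banach space, and let $r$ be a
positive integer. A vector $\bv$ is \emph{$r$-decaying} if
$|\beta_l(\theta)^r \bv| = O(\gamma^l)$ for some $\gamma \in (0,1)$.
\end{defn}

\begin{lemma} \label{L:decay}
Let $F$ be a finite $S$-module with an endomorphism $N$ satisfying $N^r = 0$,
and let $\theta$ act on $t^j F$ as $j+N$. If $I' \Subset I$ are closed
intervals, then each element of $F \otimes_S S_I$ is $r$-decaying in
$F \otimes_S S_{I'}$.
\end{lemma}
\begin{proof}
Write the element as $\bv = \sum t^j \bw_j$. Over $I'$, the $j$-th term has
norm $O(\rho^{|j|_\infty})$ for some $\rho<1$. If $j \in J_l$, then
$\beta_l(j+N)^r = 0$. Otherwise $|j|_\infty \geq l/2$, and
\[
\beta_l(j+N)^r = \beta_l(j)^r \prod_{i \in J_l}
\left( 1 + \frac{N}{j-i} \right)^r.
\]
Here $\beta_l(j) \in \ZZ$ and $|1/(j-i)| \leq 2|j|_\infty$. Since $N^r=0$,
this operator has norm $O(|j|_\infty^r)$, uniformly in $l$. Hence
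$|\beta_l(\theta)^r \bv| = O(\sup_{s \geq l/2} s^r \rho^s)$.
\end{proof}

The converse is the heart of the paper. It involves no geometry.

\begin{lemma} \label{L:expand}
Let $\theta$ be a bounded operator on a $K$-Banach space $M$. Then each
$r$-decaying $\bv \in M$ is a convergent sum $\sum_{j \in \ZZ} \bv_j$, with
$\bv_j \in M$ and $(\theta-j)^r \bv_j = 0$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the $p$-adic Gauss norm on $\QQ[x]$; it is invariant under
translation by integers. Form the partial fraction decomposition
\[
\frac{1}{\beta_l(x)^r} = \sum_{j \in J_l} \frac{c_{j,l}(x)}{(x-j)^r},
\qquad \deg c_{j,l} < r.
\]
Thus $c_{j,l}$ is the truncation modulo $(x-j)^r$ of the $r$-th power of
\[
\frac{x-j}{\beta_l(x)} = \frac{l!}{\prod_{i} (j-i)}
\prod_{i} \left( 1 + \frac{x-j}{j-i} \right)^{-1},
\]
where $i$ runs over $J_l \setminus \{j\}$. The first factor is an integer,
being of the form $\pm l!/(a!\,b!)$ with $a+b = l-1$. Also
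$|1/(j-i)| \leq l$. Therefore $\|c_{j,l}\| \leq l^r$.

Put $e_{j,l} = c_{j,l} \beta_l^r/(x-j)^r$ for $j \in J_l$, and $e_{j,l} = 0$
for other $j \in \ZZ$. These polynomials have degree less than $rl$, and
satisfy
\[
\sum_j e_{j,l} = 1, \qquad
e_{j,l} \equiv \delta_{ij} \pmod{(x-i)^r} \quad (i \in J_l).
\]
It follows that
\[
e_{j,l+1} - e_{j,l} = d_{j,l} \beta_l^r, \qquad
\deg d_{j,l} < r, \qquad \sum_j d_{j,l} = 0,
\]
with $d_{j,l} = 0$ unless $j \in J_{l+1}$. We claim that
$\|d_{j,l}\| \leq l^{3r}$. Let $j'$ be the unique element of
$J_{l+1} \setminus J_l$. For $j \in J_l$, the polynomial $e_{j,l+1}$ is
divisible by $(x-j')^r$, so
\[
d_{j,l} \equiv -c_{j,l}\, (x-j)^{-r} \pmod{(x-j')^r}.
\]
The coefficient of $(x-j')^s$ in the expansion of $(x-j)^{-r}$ is
$\binom{-r}{s} (j'-j)^{-r-s}$, of absolute value at most $l^{r+s}$. This
proves the claim for $j \in J_l$. The case $j=j'$ follows because the
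$d_{j,l}$ sum to zero.

Now put $\bw_l = \beta_l(\theta)^r \bv$. By the claim, the vectors
$d_{j,l}(\theta) \bw_l$ have norm $O(l^{3r} \gamma^l)$ uniformly in $j$, and
for each $l$ only finitely many are nonzero. So they form a summable family.
Define
\[
\bv_j = \lim_{l \to \infty} e_{j,l}(\theta) \bv
= \delta_{j0} \bv + \sum_{l \geq 1} d_{j,l}(\theta) \bw_l.
\]
Summing first over $j$ gives $\sum_j \bv_j = \bv$. Finally,
$(\theta-j)^r \bv_j = \lim_l c_{j,l}(\theta) \bw_l = 0$.
\end{proof}

\begin{theorem} \label{T:criterion}
Let $I$ be closed, and let $\calE$ be a log-$\nabla$-module on
$Y \times A^1_K(I)$. If $0 \in I$, assume that the residue along $t=0$ is
nilpotent. Suppose that for some $r$, the $S_I$-module $M = \Gamma(\calE)$ is
generated by $r$-decaying elements. Then $\calE$ is standard.
\end{theorem}
\begin{proof}
Expand a generator as $\sum \bv_j$ using Lemma~\ref{L:expand}. Each nonzero
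$\bv_j$ is $t^j$ times an element of $\ker \theta^r$. This is clear if
$0 \notin I$. If $0 \in I$, note that $\theta-j$ is invertible on
$t^i M/t^{i+1} M$ for $i \neq j$; so $\bv_j \in t^j M$ for $j \geq 0$, while
$\bv_j \in \bigcap_i t^i M = 0$ for $j<0$.

Since submodules of $M$ are closed, it follows that $\ker \theta^r$ generates
$M$. Choose finitely many generators in $\ker \theta^r$, and let $F$ be the
$S$-span of their images under $1, \theta, \dots, \theta^{r-1}$. We obtain a
$\theta$-equivariant surjection
\[
\alpha: F \otimes_S S_I \to M.
\]

To see that $\alpha$ is injective, pick $I' \Subset I$, and let $H$ be the
kernel of the base change of $\alpha$ to $S_{I'}$. It is a closed
$\theta$-stable subspace of $F \otimes_S S_{I'}$. It meets each generalized
eigenspace $t^j F$ trivially, because $t$ is a unit in $S_{I'}$ and
$F \subseteq M \subseteq M \otimes_{S_I} S_{I'}$. By Lemma~\ref{L:expand}
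applied to $H$, no nonzero element of $H$ is $r$-decaying. But $\ker \alpha$
injects into $H$, and its image consists of $r$-decaying elements by
Lemma~\ref{L:decay}. Thus $\alpha$ is an isomorphism.

Restricting to $Y \times \{x\}$ for a point $x$ of $A^1_K(I)$, we find that
$F \otimes_K K(x)$ is projective over $S \otimes_K K(x)$, hence over $S$. So
$F$ is projective, and Remark~\ref{R:standard}(b) finishes the proof.
\end{proof}

\subsection{Unipotence and strict neighborhoods}

We now carry out both kinds of generization in one step.

\begin{hypo} \label{H:base}
Let $Q = \Spf B$ be a smooth affine formal $\gotho_K$-scheme, let $g \in B$,
and let $Q^\circ$ be a dense affine open in $Q$ on which $g$ is invertible.
For $0 < \lambda \leq 1$, put
$V_\lambda = \{x \in Q_K: |g(x)| \geq \lambda\}$, and let $|\cdot|_\lambda$
be the supremum norm on $V_\lambda$. By Remark~\ref{R:max}, the norm
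$|\cdot|_1$ can be computed on $Q^\circ_K$, and it extends the supremum norm
of $B_K$.
\end{hypo}

\begin{lemma} \label{L:circles}
Under Hypothesis~\ref{H:base}, fix $\lambda<1$. There is a constant $c$ such
that for all $f \in \calO(V_\lambda)$, all $\mu \in [\lambda,1]$, and all
integers $s \geq 0$,
\[
|f|_\mu \leq \mu^{-s} \max\{ |f|_1,\, c \lambda^s |f|_\lambda \}.
\]
\end{lemma}
\begin{proof}
The function $g^{-1}$ embeds $V_\lambda$ as a closed subspace of the product
of $Q_K$ with the closed disc of radius $\lambda^{-1}$. By the open mapping
theorem, we can write $f = \sum_{i \geq 0} b_i g^{-i}$ with $b_i \in B_K$ and
$|b_i| \leq c \lambda^i |f|_\lambda$, where $c$ does not depend on $f$. Put
the terms with $i \leq s$ over a common denominator. This gives
$f = b g^{-s} + f'$, with $b \in B_K$ and
\[
|f'|_\mu \leq c (\lambda/\mu)^s |f|_\lambda
\qquad (\lambda \leq \mu \leq 1).
\]
The case $\mu = 1$ yields
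$|b| = |f-f'|_1 \leq \max\{|f|_1, c \lambda^s |f|_\lambda\}$. It remains to
note that $|b g^{-s}|_\mu \leq \mu^{-s} |b|$.
\end{proof}

\begin{prop} \label{P:spread}
Under Hypothesis~\ref{H:base}, take $\lambda<1$ and intervals
$I' \Subset I$. Let $\calE$ be a log-$\nabla$-module on
$V_\lambda \times A^1_K(I)$ which is unipotent on
$Q^\circ_K \times A^1_K(I)$. Then $\calE$ is standard on
$V_\mu \times A^1_K(I')$ for some $\mu \in [\lambda,1)$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:integrate}(b), after shrinking $I$ we may assume that $I$ is
closed and that $\calE$ is standard on $Q^\circ_K \times A^1_K(I)$, say with
$N^r = 0$. Let $\bv$ run through a finite set of generators of $\calE$ on
$V_\lambda \times A^1_K(I)$, and put $\bw_l = \beta_l(\theta)^r \bv$.

Write $|\cdot|_\mu$ also for the norm of sections over
$V_\mu \times A^1_K(I')$. Lemma~\ref{L:circles} holds for these norms, as we
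may apply it to each Laurent coefficient of each coordinate. There are
constants $\gamma<1$ and $C$ with
\[
|\bw_l|_1 = O(\gamma^l), \qquad |\bw_l|_\lambda = O(C^l).
\]
The first bound is Lemma~\ref{L:decay} over $Q^\circ_K$. The second holds
because $\theta$ is bounded and $|1/l!| \leq p^l$. Choose a positive integer
$q$ with $\lambda^q C \leq \gamma$. Taking $s = ql$ in
Lemma~\ref{L:circles} gives
\[
|\bw_l|_\mu = O\bigl((\gamma \mu^{-q})^l\bigr).
\]
Thus Theorem~\ref{T:criterion} applies once $\mu^q > \gamma$.
\end{proof}

\subsection{Unipotence on discs}

The next statement is a relative form of Christol's transfer theorem
\cite{christol}, in the case of nilpotent residue.

\begin{prop} \label{P:transfer}
Let $\calE$ be a log-$\nabla$-module on $Y \times A^1_K[0,1)$ with nilpotent
residue along $t=0$. Suppose that $|\binom{\theta}{l} \bv| \eta^l \to 0$ for
all $b, \eta \in (0,1)$ and all sections $\bv$ over $Y \times A^1_K[0,b]$.
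Then $\calE$ is standard.
\end{prop}
\begin{proof}
Take $0<a<b<1$, and let $M$ be the module of sections over
$Y \times A^1_K[0,b]$. By the uniform boundedness principle,
$\binom{\theta}{l}$ has operator norm $O(\eta^{-l})$ on $M$ for each
$\eta<1$. The same holds for $\beta_l(\theta)$, since $\beta_l(x)$ is a
$\ZZ$-linear combination of $\binom{x}{0}, \dots, \binom{x}{l}$.

Choose $r$ so that the $r$-th power of the residue is zero. Then
$(\theta-j)^r$ carries $t^j M$ into $t^{j+1} M$ for $j \geq 0$, so
$\beta_l(\theta)^r M \subseteq t^{\lceil l/2 \rceil} M$. For $\bv \in M$, the
norm of $\beta_l(\theta)^r \bv$ over $Y \times A^1_K[0,a]$ is therefore
\[
O\bigl( (a/b)^{l/2} \eta^{-rl} \bigr).
\]
For $\eta$ close to $1$, this decays geometrically. So $\calE$ is standard on
$Y \times A^1_K[0,a]$ by Theorem~\ref{T:criterion}. Let $a$ tend to $1$ and
apply Remark~\ref{R:standard}(a).
\end{proof}

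\section{Monodromy along the boundary}
\label{sec:mono}

We return to the situation of Hypothesis~\ref{H:pair}, and prove that
log-isocrystals with nilpotent residues have unipotent monodromy.

\subsection{Monodromy: the definition}

We recall the notion defined in \cite[Definitions~4.3.4 and~4.4.2]{ked1}.

\begin{defn} \label{D:monodromy}
A \emph{test frame} consists of:
\begin{itemize}
\item
a complete extension $K'$ of $K$, not necessarily discretely valued, with
residue field $k'$;
\item
a smooth affine formal $\gotho_{K'}$-scheme $P' = \Spf R'$, with $P'_{k'}$
open in $X_{k'}$;
\item
an element $f \in R'$ whose zero locus $Q' = \Spf B'$ is smooth, with special
fibre $Z_{k'} \cap P'_{k'}$;
\item
an $\gotho_{K'}$-isomorphism of the $f$-adic completion of $R'$ with
$B'[[t]]$, which takes $f$ to $t$ and is the identity modulo $t$.
\end{itemize}
The last item gives an isomorphism $\phi$ from
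$Q'_{K'} \times A^1_{K'}[0,1)$ to the locus $|f|<1$ in $P'_{K'}$. An
isocrystal on $U$ overconvergent along $Z$ is \emph{unipotent in this frame}
if its realization on $P'$ is unipotent on
$Q'_{K'} \times A^1_{K'}[\lambda,1)$ for some $\lambda<1$. It has
\emph{unipotent monodromy along $Z$} if it is unipotent in every test frame.
\end{defn}

We will not need to know beforehand that different test frames give the same
answer; this comes out of the proof (Remark~\ref{R:choices}).

\subsection{Monodromy of log-isocrystals}

\begin{prop} \label{P:necessary}
Let $\calM$ be a convergent log-isocrystal on $(X,Z)$ with nilpotent
residues. Then its restriction $\calE$ to $U$ has unipotent monodromy along
$Z$.
\end{prop}
\begin{proof}
Fix a test frame. By Lemma~\ref{L:integrate}(a), it is enough to show that
$\calE$ is standard on some $Q'_{K'} \times A^1_{K'}[\lambda,1)$. By
Remark~\ref{R:standard}(a), this is Zariski local on $Q'$. As $Q'$ is smooth,
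we may thus assume that $P'_{k'}$ maps into a chart $P$, and that on
$P'_{k'}$ the function $t_1$ cuts out $Z$ while $t_2,\dots,t_m$ are units. By
Remark~\ref{R:lift}, there is a lift $h: P' \to P$ for which $h^* t_1$ is $f$
times a unit.

Put $\psi = h \circ \phi$ and $\calG = \psi^* \calM$. The map $\psi$ comes
from a homomorphism $R \to B'[[t]]$ which takes $t_1$ to $t$ times a unit,
and $t_2,\dots,t_m$ to units. Hence $\calG$ is a log-$\nabla$-module on
$Q'_{K'} \times A^1_{K'}[0,1)$ whose only pole is $t=0$, where the residue is
nilpotent. For $|t|$ close to $1$, it agrees with the realization of $\calE$.
It remains to check the convergence hypothesis of
Proposition~\ref{P:transfer} for $\calG$.

Define two maps
$Q'_{K'} \times A^2_{K'}[0,1) \to Q'_{K'} \times A^1_{K'}[0,1)$ by
\[
\sigma_1(x,t,y) = (x,t), \qquad \sigma_2(x,t,y) = (x,(1+y)t).
\]
The pullbacks of any element of $R$ by $\psi \sigma_1$ and $\psi \sigma_2$
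differ by an element of $y B'[[t,y]]$. For $i \leq m$, the two pullbacks of
$t_i$ have ratio in $1 + y B'[[t,y]]$. Hence
$(\psi \sigma_1, \psi \sigma_2)$ lifts to a map into the logarithmic tube
$T$, sending the locus $y=0$ to the diagonal. Pulling back $\epsilon$ gives
an isomorphism $\sigma_2^* \calG \to \sigma_1^* \calG$. Since the formal
Taylor isomorphism of a connection commutes with pullback, this isomorphism
sends $\sigma_2^* \bv$ to $\sum_l y^l \binom{\theta}{l} \bv$. Both $\sigma_1$
and $\sigma_2$ preserve $|t|$. So if $\bv$ is defined on $|t| \leq b$, the
series converges on $|t| \leq b$, $|y|<1$, as required.
\end{proof}

\section{Construction of logarithmic extensions}
\label{sec:ext}

In this section, we extend first modules and then horizontal sections across
the components of $Z$, one at a time, as in \cite[Lemma~5.1.1]{ked1}.

\subsection{Extension on a chart}

\begin{remark} \label{R:cover}
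Fix a chart $P$ and an index $i$ with $1 \leq i \leq m$. Define $V_\mu$ as in
Hypothesis~\ref{H:base}, with $Q = Q_i$ and $g = t_{i+1} \cdots t_m$. By
\eqref{eq:tube}, for $0<a<b<1$ the space $W_i(\mu)$ is admissibly covered by
the two affinoids
\[
W' = \{x \in W_i(\mu): |t_i(x)| \geq a\}, \qquad
W'' = V_\mu \times A^1_K[0,b],
\]
which meet in $V_\mu \times A^1_K[a,b]$. We have
$W_0(\max\{a,\mu\}) \subseteq W' \subseteq W_{i-1}(a\mu)$.
\end{remark}

\begin{prop} \label{P:extend}
Let $\calE$ be an isocrystal on $U$ overconvergent along $Z$, and let $P$ be
a chart. Suppose that for each $i \leq m$, there is a dense affine open
$Q_i^\circ$ in $Q_i$, disjoint from the other $Q_j$, such that $\calE$ is
unipotent on $Q^\circ_{i,K} \times A^1_K[\lambda,1)$ for $\lambda$ close to
$1$. Then over $P_k$, $\calE$ is the restriction of a convergent
log-isocrystal with nilpotent residues.
\end{prop}
\begin{proof}
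For $i = 0,\dots,m$, we construct a log-$\nabla$-module $\calM_i$ with
nilpotent residues on some $W_i(\lambda)$ with $\lambda<1$, which agrees with
$\calE$ on $W_0(\lambda)$. Let $\calM_0$ be the realization of $\calE$.

Given $\calM_{i-1}$, take $\lambda$ so close to $1$ that $\calM_{i-1}$ is
defined on $W_{i-1}(\lambda^2)$, hence on
$V_\lambda \times A^1_K[\lambda,1)$, and is unipotent on
$Q^\circ_{i,K} \times A^1_K[\lambda,1)$. Choose $\lambda<a<b<1$. By
Proposition~\ref{P:spread}, for some $\mu \in [\lambda,1)$ we have
\[
\calM_{i-1} \cong \calU_{[a,b]}(F,N)
\quad \text{on } V_\mu \times A^1_K[a,b].
\]
Define $\calM_i$ on $W_i(\mu)$ by glueing $\calM_{i-1}$ on $W'$ to
$\calU_{[0,b]}(F,N)$ on $W''$. Its residue along $t_i$ is $N$. For $j<i$, its
residue along $t_j$ on $W''$ is pulled back from $V_\mu$, and is nilpotent
because it is so on $W' \cap W''$. This completes the induction.

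The module $\calM_m$ lives on $P_K$ and satisfies \eqref{eq:conv} on
$W_0(1)$. By Lemma~\ref{L:dictionary}, it is a convergent log-isocrystal.
\end{proof}

\begin{prop} \label{P:sections}
Let $\calM$ be a convergent log-isocrystal with nilpotent residues on a chart
$P$, and let $\bv$ be a horizontal section of $\calM$ over $W_0(\lambda)$ for
some $\lambda<1$. Then after possibly increasing $\lambda$, the section $\bv$
extends uniquely to a horizontal section over $P_K$.
\end{prop}
\begin{proof}
Uniqueness follows from Remark~\ref{R:max}. For $i \leq m$, the locus
$|t_i| \leq b$ has the same preimage under both projections from $T$, so the
series \eqref{eq:taylor} converges for every section over this locus. Hence
$\calM$ is standard on $Q_{i,K} \times A^1_K[0,1)$ by
Proposition~\ref{P:transfer}.

Suppose that $\bv$ has been extended to $W_{i-1}(\mu^2)$ for some $\mu<1$.
Apply Remark~\ref{R:cover} with $a = \mu$. On $V_\mu \times A^1_K[a,b]$ we
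have $\theta \bv = 0$, so the Laurent series of $\bv$ has only a constant
term by Remark~\ref{R:standard}. That term is a horizontal section over
$W''$, and glueing extends $\bv$ to $W_i(\mu)$. After $m$ steps we reach
$P_K$.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}[Kedlaya] \label{T:main}
Let $K$ be a complete discretely valued field of characteristic $0$, with
residue field $k$ of characteristic $p>0$. Let $Z$ be a strict normal
crossings divisor on a smooth $k$-variety $X$, and put $U = X \setminus Z$.
Then restriction is a fully faithful functor from convergent log-isocrystals
on $(X,Z)$ with nilpotent residues to isocrystals on $U$ overconvergent along
$Z$. Its essential image consists exactly of the isocrystals with unipotent
monodromy along $Z$.
\end{theorem}
\begin{proof}
Full faithfulness can be checked on charts. If $\calM$ and $\calM'$ are
convergent log-isocrystals with nilpotent residues, then so is
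$\calM^\vee \otimes \calM'$, as its residues are differences of commuting
nilpotent operators. Morphisms are its horizontal sections, so
Proposition~\ref{P:sections} gives full faithfulness.

Objects in the essential image have unipotent monodromy by
Proposition~\ref{P:necessary}. Conversely, let $\calE$ have unipotent
monodromy, and let $P$ be a chart. For $i \leq m$, consider the open formal
subscheme of $P$ on which the $t_j$ with $j \leq m$, $j \neq i$ are
invertible. Together with $f = t_i$ and \eqref{eq:tube}, it is a test frame,
and it meets $Q_i$ in a dense affine open. So Proposition~\ref{P:extend}
provides an extension over $P_k$. By full faithfulness, the extensions over
the various charts are uniquely isomorphic on overlaps, compatibly with
$\calE$. They therefore glue to an extension over $X$.
\end{proof}

\section{Conclusion: two remarks}
\label{sec:finale}

\subsection{Choices and scope}

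\begin{remark} \label{R:choices}
The proof also shows that unipotence does not depend on the test frame.
Suppose that $\calE$ is unipotent in a single test frame $P'$ with $K'=K$.
By Lemma~\ref{L:integrate}(b), it is standard on some
$Q'_K \times A^1_K[a,b]$. Glueing in $\calU_{[0,b]}(F,N)$ extends it to a
log-$\nabla$-module on $P'_K$ with nilpotent residue along $f$. Near $Q'$,
the function $f$ is locally the first coordinate of a chart, so
Lemma~\ref{L:dictionary} makes this extension a convergent log-isocrystal. By
Proposition~\ref{P:necessary}, $\calE$ is then unipotent in every test frame
lying over $P'_k$, for every $K'$.

Since Proposition~\ref{P:extend} only requires dense open subsets of the
$Q_i$, one test frame over $K$ around each generic point of $Z$ suffices for
the extension to exist. For normal crossings divisors, this recovers the fact
that unipotent monodromy is a condition in codimension one
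\cite[\S 4.4]{ked1}.
\end{remark}

\begin{remark}
The paper \cite{ked1} also treats constant monodromy along an arbitrary
closed subset, in the presence of a second, possibly singular, boundary
\cite[Theorem~5.2.1]{ked1}. That is a separate statement, which plays no role
in Theorem~\ref{T:main}, and we have not revisited the geometric reductions
it requires.
\end{remark}

\begin{thebibliography}{99}

\bibitem{amice}
Y. Amice, Interpolation $p$-adique,
\textit{Bull. Soc. Math. France} \textbf{92} (1964), 117--180.

\bibitem{ber}
P. Berthelot, Cohomologie rigide et cohomologie rigide \`a supports propres,
premi\`ere partie, Pr\'epublication IRMAR 96-03, Rennes, 1996.

\bibitem{bgr}
S. Bosch, U. G\"untzer, and R. Remmert, \textit{Non-Archimedean Analysis},
Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem{christol}
G. Christol, Un th\'eor\`eme de transfert pour les disques singuliers
r\'eguliers, \textit{Ast\'erisque} \textbf{119--120} (1984), 151--168.

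\bibitem{crew}
R. Crew, Finiteness theorems for the cohomology of an overconvergent
isocrystal on a curve,
\textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{31} (1998), 717--763.

\bibitem{deligne}
P. Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{diproietto}
V. Di Proietto, On $p$-adic differential equations on semistable varieties,
arXiv:1003.3994.

\bibitem{du}
H. Du, $p$-adic Hodge theory of de Rham local systems, II: semistable
reduction theorem and monodromy, arXiv:2612.02411.

\bibitem{kasaura}
K. Kasaura, On extension of overconvergent log isocrystals on log smooth
varieties, arXiv:2006.14203.

\bibitem{kato}
K. Kato, Logarithmic structures of Fontaine-Illusie, in \textit{Algebraic
Analysis, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 1989,
191--224.

\bibitem{ked-finite}
K.S. Kedlaya, Finiteness of rigid cohomology with coefficients,
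\textit{Duke Math. J.} \textbf{134} (2006), 15--97.

\bibitem{ked1}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I:
Unipotence and logarithmic extensions,
\textit{Compos. Math.} \textbf{143} (2007), 1164--1212; arXiv:math/0405069.

\bibitem{ked-book}
K.S. Kedlaya, \textit{$p$-adic Differential Equations},
Cambridge Stud. Adv. Math. 125, Cambridge Univ. Press, 2010.

\bibitem{ked4}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, IV:
Local semistable reduction at nonmonomial valuations,
\textit{Compos. Math.} \textbf{147} (2011), 467--523; arXiv:0712.3400.

\bibitem{lestum}
B. Le Stum, \textit{Rigid Cohomology},
Cambridge Tracts in Math. 172, Cambridge Univ. Press, 2007.

\bibitem{liu}
Y. Liu, Semistable reduction theorem for overconvergent $F$-isocrystals over
Laurent series fields, arXiv:2604.17799.

\bibitem{shiho2}
A. Shiho, Crystalline fundamental groups II: Log convergent cohomology and
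rigid cohomology,
\textit{J. Math. Sci. Univ. Tokyo} \textbf{9} (2002), 1--163.

\bibitem{shiho-log}
A. Shiho, On logarithmic extension of overconvergent isocrystals,
\textit{Math. Ann.} \textbf{348} (2010), 467--512; arXiv:0806.4394.

\bibitem{wang}
P. Wang, On generalized Fuchs theorem over relative $p$-adic polyannuli,
arXiv:2502.05528.

\end{thebibliography}

\end{document}
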